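\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{url}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\CoH}{\operatorname{H}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Lag}{\operatorname{Lag}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\fun}{\operatorname{Fun}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
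\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{On fusion categories and Hopf algebras\\ of dimension $p^aq^b$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify integral fusion categories of dimension $pq^n$, for every $n$, in terms of finite groups and their cohomology. The case $n=2$ is due to Jordan and Larson. We also find all dimensions $p^aq^b$ in which there is a non-group-theoretical integral fusion category, and all those in which there is a non-group-theoretical semi-simple Hopf algebra. Both answers depend on the multiplicative order of one prime modulo the other. For weakly group-theoretical categories the first question is settled in every dimension. We obtain non-group-theoretical Hopf algebras of odd dimension and of dimension $2^np$. The proofs use the core of the Drinfeld center.
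\end{abstract}

\section{Introduction and results}

A fusion category over $\CC$ is \emph{group-theoretical} if it is Morita equivalent to a pointed category. Such categories are completely described by finite groups and their cohomology. A semi-simple Hopf algebra is called group-theoretical if its category of representations is. The purpose of this paper is to find the dimensions in which other integral fusion categories and Hopf algebras exist, and to describe these categories in dimension $pq^n$. We first recall what is known.

Throughout, $p$ and $q$ are distinct primes. Integral fusion categories are group-theoretical if their dimension is a prime power \cite{DGNO1}, or a product of two \cite{EGO} or three \cite{ENO2} distinct primes. Jordan and Larson \cite{JL} classified those of dimension $pq^2$. They showed that non-group-theoretical ones exist exactly when $p$ divides $q+1$, and that none of these comes from a Hopf algebra (for the latter, see also \cite{ENO2}). They proposed dimension $pq^n$, $n\geq3$, as a further problem. Later work has treated \emph{modular} categories of dimensions $pq^n$ and $p^2q^2$ \cite{BGH,DT,GPR}, but we know of no classification for any $n\ge3$ that does not assume a braiding. The first non-group-theoretical Hopf algebras, of dimension $4q^2$, were found by Nikshych \cite{Ni}. See \cite{GNN} for further examples and \cite{GGM} for recent work on them.

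Let $d=d(p,q)$ be the order of $q$ in $\FF_p^*$. For odd $p$, a \emph{type} is a pair $(\Sigma,J)$, where $J\subset\FF_p^*$ is a $q$-subgroup with $-1\in\langle q\rangle J$, and $\Sigma\subset\FF_p^*$ is a non-empty union of cosets of $\langle q\rangle J$. We identify $\Sigma$ with its multiples by elements of $\FF_p^*$. Put
$$m=m(\Sigma,J)=\begin{cases}|\Sigma|/2&\text{if $|\Sigma|/d$ and $|\Sigma|/|J|$ are both even},\\ |\Sigma|/2+1&\text{otherwise.}\end{cases}$$
In Definition \ref{model} we give an explicit action of $\FF_p\rtimes J$ on a hyperbolic quadratic space $M(\Sigma,J)$ of dimension $2m$ over $\FF_q$. An extension of $\Vect_{\FF_q^m}$ by a group $G$ gives an action of $G$ on the same hyperbolic space, and these extensions are classified cohomologically in \cite{ENO3}.

\begin{thm}\label{pqn}
Let $\cC$ be an integral fusion category of Frobenius-Perron dimension $pq^n$. Then exactly one of the following holds.
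\begin{itemize}
\item $\cC$ is group-theoretical.
\item $p=2$, and $\cC$ is Morita equivalent to an extension of $\Vect_{\FF_q^2}$ by a group of order $2q^{n-2}$, which acts through its quotient $\ZZ/2\ZZ$ as it does for a Tambara-Yamagami category \cite{TY} with anisotropic form.
\item $p$ is odd and, for a unique type $(\Sigma,J)$, $\cC$ is Morita equivalent to an extension of $\Vect_{\FF_q^m}$ by a group of order $pq^{n-m}$, which acts on $M(\Sigma,J)$ through a surjection onto $\FF_p\rtimes J$.
\end{itemize}
All extensions as in the last two cases are integral and not group-theoretical. The second case occurs for every $n\geq2$, and the type $(\Sigma,J)$ occurs if, and only if, $|J|\leq q^{n-m}$. In the second case, and in the third when $J=1$, the category $\cC$ is itself a $\ZZ/p\ZZ$-extension of a group-theoretical category.
\end{thm}

If $d$ is even, the first non-group-theoretical categories appear for $n=d/2+1$, and there we classify them up to tensor equivalence. The case $d=2$ is the one in \cite{JL}.

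\begin{thm}\label{first}
Suppose $d=2h\geq4$. Let $\cW$ be the set of $(h-1)$-dimensional $\FF_q$-subspaces of $\FF_{q^d}$ on which $\tr_{\FF_{q^h}/\FF_q}(x^{q^h+1})$ vanishes. Let $w$ be the number of orbits on $\cW$ of the group of maps $x\mapsto cx^{q^j}$ with $c^{q^h+1}=1$, and let $w'$ be the number of orbits of the subgroup where $h\mid j$. The non-group-theoretical integral fusion categories of dimension $pq^{h+1}$ form $w+\frac{p-1}{h}w'$ equivalence classes and $1+\frac{p-1}{h}$ Morita classes.

For $d=4$, so in dimension $pq^3$, the number of equivalence classes is $p+1$ if $q\equiv1\pmod 4$, is $p$ if $q\equiv3\pmod4$, and is $3$ if $q=2$.
\end{thm}

Our next theorem covers all dimensions. Recall that a fusion category is \emph{weakly group-theoretical} if it is Morita equivalent to a nilpotent one. This is automatic in dimension $p^aq^b$ \cite[Theorem 1.6]{ENO2}.

\begin{thm}\label{dims}
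An integral weakly group-theoretical fusion category of dimension $N$ which is not group-theoretical exists if, and only if, $N$ is divisible by a number of one of the following forms:
\begin{enumerate}
\item $2q^2$, with $q$ odd;
\item $pq^{d/2+1}$, with $d=d(p,q)$ even;
\item $2^{d+2}p$, with $p$ odd and $d=d(p,2)$ odd.
\end{enumerate}
If $N$ has at most two prime divisors, the words ``weakly group-theoretical'' may be omitted.
\end{thm}

For example, all integral fusion categories of dimension $5^a11^b$ are group-theoretical. For Hopf algebras the list is different.

\begin{thm}\label{Hopf}
Suppose $N$ has at most two prime divisors. A non-group-theoretical semi-simple Hopf algebra of dimension $N$ exists if, and only if, $N$ is divisible by a number of one of the following forms:
\begin{enumerate}
\item $4q^2$, with $q$ odd;
\item $2^{d+2}p$, with $p$ odd and $d=d(p,2)$ odd;
\item $p^2q^{d}$, with $p,q$ odd and $d=d(p,q)$ even but not a power of $2$;
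\item $p^2q^{3d/2+1}$, with $p,q$ odd and $d=d(p,q)\in\{2,4,8,\ldots\}$.
\end{enumerate}
\end{thm}

\begin{cor}
All semi-simple Hopf algebras of dimension $pq^n$ are group-theoretical, unless $q=2$, the order $d$ is odd and $n\geq d+2$. In that case the statement is false, for the first time in dimension $224=7\cdot2^5$.
\end{cor}

The examples in (i) are Nikshych's. We are not aware of earlier examples of odd dimension. The smallest of ours has dimension $3^2\cdot5^4$.

The proofs rest on the core of a braided fusion category \cite{DGNO2}, on Natale's theorem that the core is pointed in the integral weakly group-theoretical case \cite{Na}, and on the theory of extensions \cite{ENO3,GNN} and their module categories \cite{MM}. Cores have been applied to classification before, for instance in \cite{Na,GN}. What we add is the determination of the cores that occur, and of the dimensions in which they are compatible with a fiber functor.

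Section \ref{prelims} collects the results we quote and reduces our problems to questions about groups of isometries. These groups are studied in Section \ref{aniso}. Theorems \ref{pqn}, \ref{first} and \ref{dims} are proved in Sections \ref{pfpqn}, \ref{pffirst} and \ref{pfdims}. Section \ref{fiber} treats fiber functors, and Section \ref{pfHopf} proves Theorem \ref{Hopf}.

\begin{rem}
For general $n$, Theorem \ref{pqn} describes categories up to Morita equivalence and does not count them. A count would involve that of finite $q$-groups, since multiplying by $\Vect_K$ for a $q$-group $K$ preserves the type. We also do not remove the weak group-theoreticity in Theorem \ref{dims} when $N$ has three or more prime divisors. Whether it always holds is an open question of \cite{ENO2}.
\end{rem}

\section{Preliminaries}\label{prelims}

We use the terminology of \cite{DGNO2,ENO2}. All dimensions of categories and objects are Frobenius-Perron dimensions, and $|\cC|$ is the dimension of $\cC$.

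\begin{define}
A \emph{metric group} is a finite abelian group $M$ with a quadratic form $Q:M\to\CC^*$ whose bicharacter $b$ is non-degenerate. A subgroup $L$ is \emph{isotropic} if $Q|_L=1$, and \emph{Lagrangian} if moreover $|L|^2=|M|$. We call $M$ \emph{metabolic} if the set $\Lag(M)$ of Lagrangian subgroups is non-empty. A subgroup $\Gamma$ of the isometry group $O(M)$ is \emph{anisotropic} if it preserves no non-zero isotropic subgroup. It is \emph{even} if $|(g-1)M|$ is a square for every $g\in\Gamma$.
\end{define}

These properties pass to the primary components $M_q$ and the images $\Gamma_q\subset O(M_q)$. We write $\cP(M)$ for the pointed braided category attached to $M$. Each Witt class of metric groups has a unique member without non-zero isotropic subgroups, and it is a subquotient of every other member \cite[Appendix A]{DGNO2}.

Quadratic spaces over $\FF_q$ are regarded as metric groups, with their forms written additively. Let $U_+$ be the hyperbolic plane and $U_-$ the anisotropic plane. A space of even dimension is either hyperbolic or of \emph{minus type}, that is, Witt equivalent to $U_-$. The Witt class of $U_-$ has order $2$.

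\begin{thm}\label{ext}\cite{ENO3,GNN}
Let $\rho:G\to O(M)$ be a homomorphism. The obstruction to lifting $\rho$ to an action on $\cP(M)$ lies in $\CoH^3(G,M)$, and the lifts form a torsor over $\CoH^2(G,M)$. The obstruction to extending an action to a faithfully graded braided $G$-crossed category $\cB$ with $\cB_e=\cP(M)$ lies in $\CoH^4(G,\CC^*)$. The group $\CoH^3(G,\CC^*)$ acts transitively on these extensions, and freely if $\CoH^1(G,M)=0$.

If $Z(\cD_e)=\cP(M)$, the categories $\cB$ correspond to the $G$-extensions $\cD$ of $\cD_e$ inducing $\rho$, and $Z(\cD)$ is the equivariantization $\cB^G$.
\end{thm}

We call $\rho$ \emph{realizable} if some $\cB$ exists. This property is preserved by pulling back along homomorphisms $G'\to G$. By taking Deligne products, it is preserved by orthogonal sums. It holds if $\CoH^3(G,M)=0$ and $G$ has cyclic Sylow subgroups, since then $\CoH^4(G,\CC^*)=0$.

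\begin{thm}\label{core}
Let $\cC$ be integral and weakly group-theoretical. Let $\cE=\Rep G$ be a maximal Tannakian subcategory of $Z(\cC)$, so that $Z(\cC)=\cB^G$ and the centralizer of $\cE$ is $\cE'=\cB_e^G$, for a braided $G$-crossed category $\cB$.
\begin{enumerate}
\item \cite[Theorem 1.1]{Na} $\cB_e=\cP(M)$ for a metric group $M$.
\item \cite[Theorem 5.9]{DGNO2} If $\Gamma$ is the image of $G$ in $O(M)$, then up to isomorphism the pair $(M,\Gamma)$ does not depend on $\cE$.
\item \cite{DGNO2} $\cC$ is group-theoretical if, and only if, $M=0$.
\end{enumerate}
\end{thm}

We call $(M,\Gamma)$ the \emph{core} of $\cC$, and keep the notation of this theorem from now on. The core is a Morita invariant, and
\begin{equation}\label{dimC}
|\cC|=|G|\sqrt{|M|}.
\end{equation}

By \cite[Section 4]{DMNO}, indecomposable $\cC$-module categories correspond to Lagrangian algebras in $Z(\cC)$. The regular module category gives the \emph{canonical} algebra $A=I(\mathbf 1)$, where $I$ is adjoint to the forgetful functor. The category $\cC$ is recovered as the category of $A$-modules in $Z(\cC)$. If $\cM_i$ corresponds to $A_i$, then
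\begin{equation}\label{rank}
\operatorname{rank}\fun_\cC(\cM_1,\cM_2)=\dim\Hom(A_1,A_2).
\end{equation}
Indeed, by Morita invariance we may take $\cM_1=\cC$, and the image of $A_2$ in $\cC$ is the sum of the internal endomorphism objects of the simple objects of $\cM_2$. The connected \'etale algebras in $\cP(M)$ are the algebras $\CC[L]$ with $L$ isotropic.

\begin{lm}\label{lagr}
Let $A$ be a Lagrangian algebra in $Z(\cC)$, and $A^0$ its largest subobject in $\cE'$. Then $A^0=\Ind_H^G\CC[L]$ for a subgroup $H\subset G$, an $H$-invariant $L\in\Lag(M)$, and an $H$-equivariant structure on the algebra $\CC[L]$.
\end{lm}

\begin{proof}
The algebra $A^0$ is connected \'etale in $\cP(M)^G$. In $\cP(M)$ it is therefore a product of connected \'etale algebras, permuted transitively by $G$. This gives the stated form with $L$ isotropic. In particular $A$ contains the algebra $B\in\cE$ of functions on $G/H$.

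We now use the dimension formulas of \cite[Section 3]{DMNO}. The free $A$-modules on objects of $\cE'$ generate a fusion category of dimension $|\cE'|/\dim A^0=|H||M|/|L|$. These modules are local over $B$. The $A$-modules that are local over $B$ form a fusion category of dimension $|Z(\cC)|/(\dim A\dim B)=|H|\sqrt{|M|}$. Hence $|L|\geq\sqrt{|M|}$.
\end{proof}

\begin{prop}\label{reduce}
In the core of $\cC$, the group $M$ is metabolic and $\Gamma$ is even and anisotropic. If $\cD_e$ is any fusion category with center $\cP(M)$, then $\cC$ is Morita equivalent to a $G$-extension of $\cD_e$.

Conversely, let $\cD$ be a $G$-extension of a pointed category with center $\cP(M)$, and suppose that the image $\Gamma$ of $G$ in $O(M)$ is even and anisotropic. Then $\cD$ is integral, with core $(M,\Gamma)$.
\end{prop}

\begin{proof}
Lemma \ref{lagr} shows that $M$ is metabolic. Tannakian subcategories of $\cB^G$ containing $\Rep G$ correspond to $G$-invariant isotropic subgroups of $M$. So $\Rep G$ is maximal exactly when $\Gamma$ is anisotropic.

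The component $\cB_g$ has dimension $|M|$ and has $|M^g|$ simple objects \cite{B}, which $M$ permutes transitively. Each of them therefore has dimension $\sqrt{|(g-1)M|}$. Integrality is preserved in both directions by taking centers and equivariantizations, so it is equivalent to evenness (compare \cite{ENO3}). The Morita equivalence follows from Theorem \ref{ext}, since categories with equivalent centers are Morita equivalent \cite[Theorem 3.1]{ENO2}.
\end{proof}

If $M$ is metabolic we can take $\cD_e$ to be the pointed category of modules over $\CC[L]$, for $L\in\Lag(M)$. If $M$ is hyperbolic of dimension $2m$ over $\FF_q$, we can take $\cD_e=\Vect_{\FF_q^m}$.

\section{Anisotropic groups of isometries}\label{aniso}

\begin{lm}\label{forms}
Let $W$ be a simple $\FF_q\Gamma$-module with a non-degenerate invariant symmetric form $b$, and let $a\mapsto\bar a$ be the adjoint involution of the field $E=\End_\Gamma W$.
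\begin{enumerate}
\item If $|\Gamma|$ is odd and $W$ is non-trivial, then the involution is non-trivial, and $d(p,q)$ is even for some prime $p\neq q$ dividing $|\Gamma|$.
\item If $q=2$ or the involution is non-trivial, then every non-degenerate invariant symmetric form on $W$ equals $b(cx,cy)$ for some $c\in E^*$.
\end{enumerate}
\end{lm}

\begin{proof}
If the involution is trivial, then $b$ is the trace of an invariant $E$-bilinear form. So $W$ is absolutely simple and self-dual over $E$. A group of odd order has no non-trivial real conjugacy class, so by Brauer's permutation lemma it has no such module except the trivial one. Thus in (i) the involution is non-trivial, and $[E:\FF_q]$ is even. The field $E$ is generated by character values, so it lies in the field of $k$-th roots of unity, where $k$ is the prime-to-$q$ part of $|\Gamma|$. Hence $q$ has even order modulo $k$. As $k$ is odd, $q$ has even order modulo some prime divisor of $k$.

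Any form as in (ii) is $b(ax,y)$ with $a=\bar a\ne0$. Under either hypothesis we can solve $a=c\bar c$.
\end{proof}

An invariant quadratic form on a non-trivial simple module is determined by $b$, since the ratio of two such forms is an invariant character. So (ii) also gives the uniqueness of such quadratic forms up to isometry.

\begin{lm}\label{structure}
Let $M$ be a metric $q$-group and $\Gamma\subset O(M)$ anisotropic. Let $F$ be maximal among the invariant subgroups with $F\subset F^\perp$.
\begin{enumerate}
\item Either $F=0$, or $q=2$ and $F=\{0,f\}$ with $Q(f)=-1$.
\item $F^\perp/F$ is an orthogonal sum of simple $\FF_q\Gamma$-modules, each non-degenerate for $b$. If $q=2$ they are pairwise non-isomorphic. If $|\Gamma|$ is odd, the non-trivial ones are pairwise non-isomorphic.
\item If $g\neq1$ lies in a normal $q$-subgroup of $\Gamma$, then $F\neq0$ and $(g-1)M=F$. In particular, if $\Gamma$ is even, it has no non-trivial normal $q$-subgroup.
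\item If $\Gamma$ has odd order and is not a $q$-group, then $d(p,q)$ is even for some prime $p\ne q$ dividing $|\Gamma|$.
\end{enumerate}
\end{lm}

\begin{proof}
On $F$ the form $Q$ is a homomorphism to $\{\pm1\}$. Its kernel is invariant and isotropic, which proves (i).

By maximality, $b$ does not vanish on any non-zero invariant subgroup of $F^\perp/F$. So every minimal invariant subgroup is non-degenerate and splits off. Suppose two summands as in (ii) were isomorphic. By Lemma \ref{forms} their sum would be $(W,b)\perp(W,-b)$, and $b$ would vanish on the diagonal. This proves (ii).

A normal $q$-subgroup acts trivially on simple modules, hence on $F^\perp/F$. If $F\neq0$, then $Q(x+f)=-Q(x)$ for $x\in F^\perp$, so in either case $g$ fixes $F^\perp$ pointwise. Thus $(g-1)M=(M^g)^\perp\subset F$, which proves (iii).

If every summand in (ii) is trivial, then so is every composition factor of $M$, and $\Gamma$ is a $q$-group. So (iv) follows from Lemma \ref{forms}.
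\end{proof}

\begin{lm}\label{plane}
A metabolic group of order $q^2$ has no even anisotropic group of isometries.
\end{lm}

\begin{proof}
If the Lagrangian subgroup is unique, it is invariant. Otherwise $M=U_+$, which has two isotropic lines. An isometry $g$ that exchanges them has $|(g-1)M|=q$.
\end{proof}

When $d=2h$ is even, we use the following notation. Let $V=\FF_{q^d}$, with $\bar x=x^{q^h}$ and
$$Q(x)=\tr_{\FF_{q^h}/\FF_q}(x\bar x).$$
There are $(q^{h-1}-1)(q^h+1)$ non-zero vectors with $Q(x)=0$, so $V$ is of minus type. The cyclic group $T=\{c:c\bar c=1\}$ has order $q^h+1$ and contains the group $\mu_p$ of $p$-th roots of unity. The isometries normalizing $\mu_p$ are the semilinear ones, namely
\begin{equation}\label{semilinear}
x\mapsto cx^{q^j},\qquad c\in T.
\end{equation}
By Lemma \ref{forms}, a metric group which is a non-trivial simple $\FF_q[\ZZ/p\ZZ]$-module is isometric to $V$, with $\ZZ/p\ZZ$ acting through $\mu_p$.

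\begin{lm}\label{orderp}
Let $M$ be a metabolic metric $q$-group, and let $g\in O(M)$ have odd prime order $p$.
\begin{enumerate}
\item If $d$ is odd, then $|M|\geq q^{2d}$. If equality holds, $M$ is the sum of two non-isomorphic simple $\langle g\rangle$-modules.
\item If $d$ is even, then $|M|\geq q^{d+2}$.
\item If $d$ is even and $g$ preserves a Lagrangian subgroup, then every composition factor of $M$ as a $\langle g\rangle$-module has even multiplicity. In particular $|(g-1)M|\geq q^{2d}$.
\end{enumerate}
\end{lm}

\begin{proof}
The non-trivial simple modules have dimension $d$, and they are self-dual exactly when $d$ is even. Part (i) follows because $M$ is self-dual and $p\neq q$. For (ii), note that $|M|$ is a square, and that $|M|=q^d$ would give $M\cong V$, which is not metabolic. Part (iii) follows from $M/L\cong L^*$ for Lagrangian $L$.
\end{proof}

Now let $p$ be odd and let $(\Sigma,J)$ be a type. Write $P=\FF_p$, and identify the non-trivial characters of $P$ over $\overline{\FF}_q$ with $\FF_p^*$. The affine group $P\rtimes J$ permutes the coordinates of $\FF_q^{\,p}$. It acts on the hyperplane $S=\{\sum x_i=0\}$, preserving the non-degenerate form $\sum_{i<j}x_ix_j$. Let $V_\Sigma\subset S$ be the submodule on which $P$ has the characters in $\Sigma$. It has dimension $|\Sigma|$, and it is non-degenerate since $\Sigma=-\Sigma$.

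If $d$ is even, $V_\Sigma$ is an orthogonal sum of $|\Sigma|/d$ copies of $V$. If $d$ is odd, then $|\Sigma|/d$ is even, and $V_\Sigma$ is hyperbolic because its simple $P$-submodules are isotropic and occur in dual pairs. So $V_\Sigma$ is of minus type exactly when $|\Sigma|/d$ is odd. Note also that $|\Sigma|/|J|$ can be odd only if $q=2$ and $J\neq1$.

\begin{define}\label{model}
Put $M(\Sigma,J)=V_\Sigma\perp U$, where
$$U=\begin{cases}U_-&\text{if $|\Sigma|/d$ is odd},\\ U_+&\text{if $|\Sigma|/d$ is even and $|\Sigma|/|J|$ is odd},\\0&\text{otherwise.}\end{cases}$$
The group $P$ acts trivially on $U$. A generator of $J$ acts on $U$ by a reflection (a transposition of two non-zero vectors of $\FF_2^2$) if $|\Sigma|/|J|$ is odd, and trivially otherwise.
\end{define}

\begin{prop}\label{cores}
Let $M\neq0$ be a metabolic metric $q$-group, and let $\Gamma\subset O(M)$ be even and anisotropic, with $p^2\nmid|\Gamma|$ and with no prime other than $p$ and $q$ dividing $|\Gamma|$.
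\begin{enumerate}
\item If $p=2$, then $M=U_-\perp U_-$ and $\Gamma$ is generated by $(1,-1)$.
\item If $p$ is odd, then $(M,\Gamma)\cong(M(\Sigma,J),P\rtimes J)$ for a unique type.
\end{enumerate}
Conversely, all of these pairs are metabolic, even, anisotropic and realizable.
\end{prop}

\begin{proof}
The group $\Gamma$ is non-trivial and solvable, and by Lemma \ref{structure} it has no non-trivial normal $q$-subgroup. So its Fitting subgroup $P$ has order $p$ and is its own centralizer. Hence $\Gamma=P\rtimes J$ for a $q$-group $J\subset\FF_p^*$.

Suppose $p=2$. Then $\Gamma=P$, and $M$ is a vector space by Lemma \ref{structure}. The two eigenspaces of the generator are anisotropic, so they have dimension at most $2$. The $(-1)$-eigenspace is non-zero and of even dimension, so it is $U_-$. The other lies in the same Witt class, so it is also $U_-$. The converse is clear in this case.

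Suppose $p$ is odd. We have an invariant decomposition $M=M'\perp U$, where $U=M^P$. The group $J$ acts freely on the non-trivial characters of $P$. So the simple $\overline{\FF}_q\Gamma$-modules that are non-trivial on $P$ are induced from these characters, and each occurs once in $S\otimes\overline{\FF}_q$. The corresponding simple $\FF_q\Gamma$-modules are therefore the submodules of $S$ attached to the cosets of $\langle q\rangle J$. They are self-dual exactly when $-1\in\langle q\rangle J$.

Apply Lemma \ref{structure} to $M'$. Here $F=0$, as $M'$ has no trivial submodule. We find that $M'$ is an orthogonal sum of distinct self-dual simple modules. By Lemma \ref{forms} it is isometric to $V_\Sigma$ for some type $(\Sigma,J)$. Since $M$ is metabolic, the Witt class of $U$ is that of $U_-$ if $|\Sigma|/d$ is odd, and is zero otherwise.

If $J$ acts trivially on $U$, then $U$ has no non-zero isotropic subgroup, so it is $U_-$ or $0$. Otherwise, apply Lemma \ref{structure} to $U$. Part (iii) shows that $q=2$, that $F=\{0,f\}$, and that a generator $j$ of $J$ satisfies $(j-1)U=F$. Part (ii) gives $|F^\perp/F|\leq2$, so $|U|\leq8$. As $|U|$ is a square, $|U|=4$. If the Witt class of $U$ is non-zero, then $U=U_-$. If it is zero, $U$ is generated by $f$ and an isotropic element of order $2$, so $U=U_+$. In both cases $j$ acts by a reflection.

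Evenness decides between these alternatives. The module $V_\Sigma$ is free over $J$, so
\begin{equation}\label{parity}
\dim(j-1)V_\Sigma=|\Sigma|-|\Sigma|/|J|\equiv|\Sigma|/|J|\pmod2.
\end{equation}
Thus $J$ acts non-trivially on $U$ exactly when $|\Sigma|/|J|$ is odd, and $M=M(\Sigma,J)$. The type is unique, because $J$ is read off from $\Gamma$, and $\Sigma$ from the action of a generator of $P$.

Conversely, $M(\Sigma,J)$ is hyperbolic by construction. The Dickson invariant $g\mapsto\dim(g-1)M \bmod 2$ is a homomorphism, so evenness follows from (\ref{parity}). An invariant subgroup is the sum of its intersections with $U$ and with the simple summands of $V_\Sigma$. These summands are non-degenerate, and $U$ has no invariant isotropic line, so $\Gamma$ is anisotropic.

Finally, $\Gamma$ has cyclic Sylow subgroups, and $\CoH^3(\Gamma,V_\Sigma)=0$ because $P$ is normal, has order prime to $q$, and fixes no non-zero vector. So the action on $V_\Sigma$ is realizable. The action on $U$ is either trivial or pulled back from an action of $\ZZ/2\ZZ$ on a free module, so it is realizable too.
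\end{proof}

\section{Proof of Theorem \ref{pqn}}\label{pfpqn}

Let $(M,\Gamma)$ be the core of $\cC$. By (\ref{dimC}) we have $|M_p|\leq p^2$, so $M_p=0$ by Proposition \ref{reduce} and Lemma \ref{plane}. If $M=0$, then $\cC$ is group-theoretical. Otherwise the core is one of the pairs in Proposition \ref{cores}. The pair for $p=2$ is that of a Tambara-Yamagami category with anisotropic form $\chi$: the involution of $\FF_q^2\oplus(\FF_q^2)^*$ given by $\chi$ has eigenspaces with forms $\chi$ and $-\chi$.

Proposition \ref{reduce} now gives the required Morita equivalence. It also shows that every extension in the theorem is integral and has the stated core. As the core is a Morita invariant, the cases and the types exclude one another.

The group $G$ surjects onto $\Gamma$, which gives $n\geq2$ in the second case and $|J|\leq q^{n-m}$ in the third. If these inequalities hold, take $G$ to be the product of $\Gamma$ and a $q$-group of the appropriate order. Its action is realizable by Proposition \ref{cores}, so an extension exists.

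Lastly, suppose $\Gamma=P$, and apply Lemma \ref{lagr} to the canonical algebra $A$ of $\cC$. Since $P$ preserves no Lagrangian subgroup, $H$ maps trivially to $P$. So $A$ contains the algebra of functions on $P$, and the forgetful functor sends $\Rep P\subset Z(\cC)$ to $\Vect$. By \cite[Proposition 2.9]{ENO2}, $\cC$ is a $P$-extension. Its trivial component is integral of dimension $q^n$, hence group-theoretical \cite{DGNO1}.

\section{Proof of Theorem \ref{first}}\label{pffirst}

We prove a statement that applies to every type with $J=1$.

\begin{prop}\label{primitive}
Let $M=M(\Sigma,1)$, of dimension $2m$, and let $\Omega$ be the normalizer of $P$ in $O(M)$. The equivalence classes of integral fusion categories of dimension $pq^m$ and type $(\Sigma,1)$ correspond to the orbits of $\Omega$ on $\Lag(M)\times\CoH^3(P,\CC^*)$. Their Morita classes correspond to the orbits on $\CoH^3(P,\CC^*)$.
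\end{prop}

\begin{proof}
Here $G=P$. For $g\ne e$ the component $\cB_g$ has no invertible objects. So the invertible objects of $Z(\cC)$ form a group of order $p|U|$, and $\cE$ is spanned by its Sylow $p$-subgroup. Hence every braided equivalence of centers preserves $\cE$. In Lemma \ref{lagr} we must have $H=1$. Comparing dimensions, the Lagrangian algebras are then exactly the algebras $\Ind_1^P\CC[L]$ with $L\in\Lag(M)$.

Thus Morita classes correspond to crossed categories $\cB$, and equivalence classes to pairs $(\cB,L)$. Both are taken up to equivalences that may act non-trivially on $M$ and $P$. By Theorem \ref{ext}, the $P$-crossed extensions of $\cP(M)$ form a torsor $X$ over $\CoH^3(P,\CC^*)\cong\ZZ/p\ZZ$. The group $\Omega$ acts on $X$ affinely, by transport of structure. The classes in question are its orbits on $X$ and on $\Lag(M)\times X$.

It remains to find a point of $X$ fixed by $\Omega$. We have $V_\Sigma=V^k$ with $k=|\Sigma|/d$, and the centralizer of $P$ is $T^k\times O(U)$. It acts on $X$ by translations. As $T$ is cyclic of order prime to $q$, there is a $T$-crossed extension of $\cP(V)$. Take the Deligne product of $k$ copies of it with $\cP(U)$, and restrict to $P\subset T^k$. The resulting point of $X$ is fixed by the centralizer, which therefore acts trivially. The quotient of $\Omega$ by the centralizer has order prime to $p$, so it has a fixed point.
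\end{proof}

Now let $d=2h\geq4$ and $n=h+1$. A type with $|\Sigma|\geq2d$ has $m\geq d>n$. So by Theorem \ref{pqn} the only type that occurs is $(\langle q\rangle,1)$. Then $M=V\perp U_-$, and $\Omega$ is the product of $O(U_-)$ and the group (\ref{semilinear}).

A Lagrangian subspace $L$ meets $V$ in dimension at least $h-1$, which is the Witt index of $V$. So $W=L\cap V$ belongs to $\cW$, and $L/W$ is the graph of an anti-isometry $W^\perp/W\to U_-$. For each $W\in\cW$, the group $O(U_-)$ permutes these anti-isometries simply transitively. Hence $\Lag(M)/O(U_-)=\cW$.

The map (\ref{semilinear}) multiplies $\CoH^3(P,\CC^*)$ by $q^{-2j}$. The orbits are zero and $(p-1)/h$ others, each with the stabilizer $h\mid j$. This gives the two general counts.

Let $d=4$. Then $\cW$ consists of the lines $\FF_qx$ for which $x\bar x$ has trace zero, and $x\bar x$ determines the $T$-orbit of $x$. Rescaling $x$ multiplies $x\bar x$ by a square of $\FF_q^*$. So $T$ has two orbits on $\cW$ for odd $q$, and one for $q=2$. The map $x\mapsto x^q$ changes the sign of $x\bar x$, and its square fixes $x\bar x$. Therefore $(w,w')$ is $(2,2)$ for $q\equiv1\pmod 4$, is $(1,2)$ for $q\equiv3\pmod 4$, and is $(1,1)$ for $q=2$. In the last case $p=5$. The stated numbers follow.

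\begin{rem}
For odd $p$ and $n=2$, Theorem \ref{pqn} forces $d=2$, $J=1$ and $|\Sigma|\in\{2,4\}$. Proposition \ref{primitive} then describes the categories listed in \cite{JL}.
\end{rem}

\section{Proof of Theorem \ref{dims}}\label{pfdims}

Theorem \ref{pqn} gives an example in each of the listed dimensions. For (ii) take the type $(\langle q\rangle,1)$, where $m=d/2+1$. For (iii) take $(\pm\langle2\rangle,\{\pm1\})$, where $m=d+1$. A Deligne product with a pointed category gives an example in any multiple of the dimension, because fusion subcategories of group-theoretical categories are group-theoretical \cite[Proposition 8.44]{ENO1}.

Conversely, let $\cC$ have dimension $N$ and non-zero core. Choose $q$ with $M_q\neq0$, and write $(M,\Gamma)$ for $(M_q,\Gamma_q)$. By (\ref{dimC}), $|\Gamma|\sqrt{|M|}$ divides $N$. The group $\Gamma$ is non-trivial, so by Lemma \ref{structure}(iii) it is not a $q$-group.

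If $d(p,q)$ is even for some prime $p\neq q$ dividing $|\Gamma|$, then $pq^{d/2+1}$ divides $N$ by Lemma \ref{orderp}. Assume from now on that all these orders are odd. Then $|\Gamma|$ is even, by Lemma \ref{structure}(iv). If $q$ is odd, Lemma \ref{plane} gives $|M|\geq q^4$, so $2q^2$ divides $N$.

Let $q=2$, and choose $g\in\Gamma$ of odd prime order $p$. By Lemma \ref{orderp}, $|M|\geq2^{2d}$. So $2^{d+2}p$ divides $N$, unless $|M|=2^{2d}$ and $|\Gamma|$ is twice an odd number. We exclude this last case.

In it, $\Gamma$ has a subgroup $\Gamma_0$ of index $2$, which contains $g$. By Lemma \ref{structure}(iv), $\Gamma_0$ is not anisotropic, so it preserves an isotropic subgroup $W\neq0$. Let $s\in\Gamma$ be an involution. Then $sW$ is also $\Gamma_0$-invariant, and $sW\neq W$ because $\Gamma$ is anisotropic. By Lemma \ref{orderp}(i), $W$ and $sW$ are the two simple $\langle g\rangle$-submodules, and $M=W\oplus sW$. Hence $|(s-1)M|=2^d$. As $d$ is odd, this contradicts evenness.

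\section{Fiber functors}\label{fiber}

A fusion category is the category of representations of a semi-simple Hopf algebra exactly when it has a fiber functor, that is, a module category of rank one. The two lemmas below are modeled on Ostrik's criterion for group-theoretical categories \cite{O}.

\begin{lm}\label{necessary}
Suppose that $\cC$ is weakly group-theoretical and has a fiber functor. Then for $i=1,2$ there are subgroups $H_i\subset G$, $H_i$-invariant $L_i\in\Lag(M)$, and $H_i$-equivariant structures on the algebras $\CC[L_i]$, such that
$$G=H_1H_2\quad\text{and}\quad\dim\Hom(\CC[L_1],\CC[L_2])^{H_1\cap H_2}=1.$$
\end{lm}

\begin{proof}
By (\ref{rank}), there are Lagrangian algebras $A_1,A_2$ with $\dim\Hom(A_1,A_2)=1$. Apply Lemma \ref{lagr} to each. By Mackey's formula,
$$\Hom(A_1^0,A_2^0)=\bigoplus_{H_1gH_2}\Hom(\CC[L_1],g\,\CC[L_2])^{H_1\cap gH_2g^{-1}}.$$
Every summand is non-zero, since it contains the map through the unit object. So there is only one summand, and it has dimension one.
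\end{proof}

\begin{lm}\label{sufficient}
Let $M\neq0$ be a metric group, and let $G\subset O(M)$ be even, anisotropic and realizable. Suppose that $G=H_1H_2$ with $H_1\cap H_2=1$, and that $H_i$ preserves $L_i\in\Lag(M)$, with $L_1\cap L_2=0$. Suppose also that $\CoH^2(H_i,M/L_i)=0$, and that the restriction map
$$\CoH^3(G,\CC^*)\to\CoH^3(H_1,\CC^*)\oplus\CoH^3(H_2,\CC^*)$$
is surjective. Then there is a non-group-theoretical semi-simple Hopf algebra of dimension $|G|\sqrt{|M|}$.
\end{lm}

\begin{proof}
Let $\cD$ be a $G$-extension of a pointed category $\cD_e$ with center $\cP(M)$, inducing the given action. The subgroup $L_i$ gives an $H_i$-invariant $\cD_e$-module category $\cN_i$, whose group of autoequivalences is $M/L_i$.

By \cite[Sections 4 and 5]{MM}, there are two obstructions to making $\cN_i$ a module category over $\bigoplus_{g\in H_i}\cD_g$. The first lies in $\CoH^2(H_i,M/L_i)=0$. The second lies in $\CoH^3(H_i,\CC^*)$, and twisting the associator of $\cD$ by $\xi\in\CoH^3(G,\CC^*)$ changes it by $\xi|_{H_i}$. After such a twist we may assume that it vanishes for both $i$.

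Let $\cM_i$ be the induced $\cD$-module categories. There is only one double coset and $H_1\cap H_2=1$, so the Mackey formula of \cite[Section 7]{MM} gives
$$\fun_\cD(\cM_1,\cM_2)\cong\fun_{\cD_e}(\cN_1,\cN_2).$$
By (\ref{rank}), this has rank $|L_1\cap L_2|=1$. It is a module category over the dual of $\cD$ with respect to $\cM_1$, which therefore has a fiber functor. By Proposition \ref{reduce}, this dual has core $(M,G)$, so it is not group-theoretical.
\end{proof}

\section{Proof of Theorem \ref{Hopf}}\label{pfHopf}

\subsection*{Existence}

Tensoring with a group algebra, it suffices to give an example in each listed dimension. Dimension $4q^2$ is treated in \cite{Ni}. In the other three cases we apply Lemma \ref{sufficient}.

\paragraph{\boldmath Dimension $2^{d+2}p$.}
Take the type $(\pm\langle2\rangle,\{\pm1\})$. Then $G$ is dihedral of order $2p$, and $M=V_\Sigma\perp U_+$. Let $H_1=P$ and $H_2=J=\langle s\rangle$. The restriction map is surjective, because inversion acts trivially on $\CoH^3(P,\CC^*)$.

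Let $L_1$ be the sum of a simple $P$-submodule of $V_\Sigma$ and an isotropic line of $U_+$. It is Lagrangian and $P$-invariant, and $M=L_1\oplus sL_1$. The form $\beta(x,y)=b(x,sy)$ on $L_1$ is symmetric and non-degenerate. It is not alternating, as one sees on the line in $U_+$. So it has an orthonormal basis, whose size $d+1$ is even. Let $\sigma$ exchange the basis vectors in pairs, and put
$$L_2=\{x+s\sigma x:x\in L_1\}.$$
Since $Q(x+s\sigma x)=\beta(x,\sigma x)=0$, this is Lagrangian, and clearly $L_1\cap L_2=0$. The involution $s$ acts on $L_2\cong L_1$ as $\sigma$. So $M/L_2\cong L_2^*$ is free over $H_2$, and $\CoH^2(H_2,M/L_2)=0$. The group $\CoH^2(H_1,M/L_1)$ vanishes because the orders are coprime.

\medskip
In the next two cases $G=\langle g_1\rangle\times\langle g_2\rangle\cong(\ZZ/p\ZZ)^2$ and $H_i=\langle g_i\rangle$, so the cohomological hypotheses hold. Let $\zeta$ generate $\mu_p$, and let $V^-$ be $V$ with the form $-Q$. The group $G$ will lie in a product of copies of $T$, so it is even and realizable. It is anisotropic because the non-trivial simple summands of $M$ are non-degenerate and have distinct kernels, while the trivial part is $0$ or $U_-$.

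\paragraph{\boldmath Dimension $p^2q^d$.}
Let $e$ be the largest power of $2$ dividing $d$. Since $e<d$, we have $\zeta^{q^e}\neq\zeta$. Take $M=V\perp V^-$, with
$$g_1=(\zeta,\zeta),\quad g_2=(\zeta,\zeta^{q^e}),\quad L_1=\{(x,x)\},\quad L_2=\{(x,-x^{q^e})\}.$$
If $x=-x^{q^e}$, then iterating $d/e$ times gives $x=-x$. As $q$ is odd, $L_1\cap L_2=0$.

\paragraph{\boldmath Dimension $p^2q^{3d/2+1}$.}
Take $M=V\perp V^-\perp V^-\perp U_-$, with $g_1=(\zeta,\zeta,1,1)$ and $g_2=(\zeta,1,\zeta,1)$. Choose complementary Lagrangian subspaces $\Lambda_1,\Lambda_2$ of the hyperbolic space $V^-\perp U_-$, and put
$$L_1=\{(x,x,z,u):(z,u)\in\Lambda_1\},\qquad L_2=\{(x,y,x,u):(y,u)\in\Lambda_2\}.$$
An element of $L_1\cap L_2$ has the form $(x,x,x,u)$ with $(x,u)\in\Lambda_1\cap\Lambda_2$, so it is zero.

\subsection*{Necessity}

Let $\cC$ have dimension $N$, a fiber functor, and non-zero core. Let $H_i$ and $L_i$ be as in Lemma \ref{necessary}. Choose $q$ with $M_q\neq0$. The group $\Gamma_q$ is not a $q$-group, so its order is divisible by the other prime $p$. Write $\bar H_i$ for the image of $H_i$ in $\Gamma_q$, and put $L_i'=L_i\cap M_q$. Since $\Gamma_q=\bar H_1\bar H_2$, we see that
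\begin{equation}\label{star}
\text{some element of order $p$ in $\Gamma_q$ preserves a Lagrangian subgroup of $M_q$.}
\end{equation}

Suppose first that $p^2\nmid|\Gamma_q|$, so that Proposition \ref{cores} applies. By (\ref{star}), $p\neq2$. The non-trivial characters of $P$ occur at most once in $M(\Sigma,J)$, so (\ref{star}) and Lemma \ref{orderp}(iii) show that $d$ is odd. As $-1\in\langle q\rangle J$, this forces $q=2$ and $J\neq1$. Now $|\Sigma|\geq2d$. If $|\Sigma|=2d$ and $|J|=2$, then $m=d+1$. Otherwise $m\geq d+1$ or $|J|\geq4$. In all cases $2^{d+2}p$ divides $N$.

So suppose that $p^2$ divides $|\Gamma_q|$. By Lemma \ref{plane}, $q^2$ divides $N$. If $N$ is even, we are in case (i). Let $N$ be odd. Then $d$ is even by Lemma \ref{structure}(iv), and $|M_q|\geq q^{2d}$ by (\ref{star}) and Lemma \ref{orderp}(iii). So $p^2q^d$ divides $N$, which finishes the proof unless $d$ is a power of $2$. We assume that $d$ is a power of $2$ and that $q^{3d/2+1}\nmid N$, and derive a contradiction in three steps.

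\paragraph{Step 1: the action.}
By (\ref{dimC}), $\dim M_q\leq3d$, and the $q$-part of $|G|$ is at most $q^{d/2}$. The number of Sylow $p$-subgroups of $G$ is thus a power of $q$ smaller than $q^d$. It is $1$ modulo $p$, so it equals $1$. Let $G_p$ be the normal Sylow $p$-subgroup.

Let $W$ be a non-trivial simple summand of $M_q$, and $E=\End_GW$. Since $G/G_p$ is a $q$-group, $G_p$ fixes no non-zero vector of $W$. So $d$ divides $\dim W$. On the other hand, $\dim_EW$ divides the order of the solvable group $G$, so it is odd. The degree $[E:\FF_q]$ divides $d$ times a power of $p$. Hence $\dim W$ is an odd multiple of $d$. By Lemma \ref{forms}, $W$ is a Hermitian space of odd dimension over $E$. It is thus a sum of an odd number of Hermitian lines, and is of minus type.

By (\ref{star}) and Lemma \ref{orderp}(iii), the non-trivial summands have total dimension $2d$ or $3d$. In the second case they would fill $M_q$ and their number would be odd, so $M_q$ would be of minus type. Hence there are two of them, each of dimension $d$. The remaining trivial part is metabolic and anisotropic, so it is zero.

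On either summand, a central element of order $p$ in the image of $G_p$ acts irreducibly. This identifies the summand with $V$, and the image of $G_p$ with a subgroup of $T$. So $G$ acts by maps (\ref{semilinear}). As $|G|$ is odd and $d$ is a power of $2$, it acts through $T$. Thus $M_q=V\perp V$, and $\Gamma_q$ is a $p$-subgroup of $T\times T$.

\paragraph{Step 2: the Lagrangians.}
Neither $\bar H_i$ equals $\Gamma_q$, so both are non-trivial. By Lemma \ref{orderp}(iii), an element of order $p$ in $\bar H_i$ acts non-trivially, hence irreducibly, on both copies of $V$. So $L_i'$ meets neither copy. It is the graph of an anti-isometry $\phi_i:V\to V$, which normalizes $\mu_p$ and is therefore semilinear. An element $(t,t')\in T\times T$ preserves $L_i'$ exactly when $t'=\phi_it\phi_i^{-1}$.

Write $\phi_2^{-1}\phi_1$ as $x\mapsto cx^{q^j}$, with $c\in T$. If $d\mid j$, then $L_1'$ and $L_2'$ have the same stabilizer in $T\times T$. It contains $\bar H_1\bar H_2=\Gamma_q$, which is impossible. So $e=\gcd(j,d)$ is a proper divisor of $d$, and hence divides $d/2$. It follows that the norm of $c$ to $\FF_{q^e}$ is $1$. By Hilbert's Theorem 90, $cx^{q^j}=x$ has a non-zero solution. That is,
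$$L_1'\cap L_2'\neq0.$$
Moreover, if $(t,t')\in\bar H_1\cap\bar H_2$, then $t$ is a $p$-element of $\FF_{q^e}^*$, so $t=1$. Thus $\bar H_1\cap\bar H_2=1$.

\paragraph{Step 3: the equivariant structures.}
The normal subgroup $G_p$ has order prime to $q$ and no non-zero fixed vector in $M_q$. So the cohomology of both $G$ and $\Gamma_q$ with coefficients in $M_q$ vanishes. By Theorem \ref{ext}, the action of $G$ on the subcategory $\cP(M_q)$ is isomorphic to one pulled back from $\Gamma_q$.

In the same way, using $G_p\cap H_i$, the cohomology of $H_i$ and $\bar H_i$ with coefficients in $M_q/L_i'$ vanishes. This coefficient group is the automorphism group of the algebra $\CC[L_i']$. The obstruction to an equivariant structure on this algebra lies in $\CoH^2$, and the isomorphism classes of such structures form a torsor over $\CoH^1$. So the $H_i$-equivariant structure on $\CC[L_i']$ is isomorphic to one pulled back from $\bar H_i$.

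Therefore $H_1\cap H_2$ acts on $\Hom(\CC[L_1'],\CC[L_2'])$ through $\bar H_1\cap\bar H_2=1$. This space is a direct summand of $\Hom(\CC[L_1],\CC[L_2])$, and its dimension is $|L_1'\cap L_2'|>1$. This contradicts Lemma \ref{necessary}, and the theorem is proved.

\end{document}
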